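# Provably long-lived binary ℓ-bits in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localization (MBL) is usually described through ℓ-bits, quasilocal conserved operators with eigenvalues ±1. Chertkov, Villalonga, and Clark found good approximate ℓ-bits numerically in the two- and three-dimensional disordered Heisenberg models and in the two-dimensional hard-core Bose-Hubbard model. We prove that such operators exist in all three models at large disorder strength $W$, for arbitrarily large lattices. With probability tending to one, a given site carries an operator that is exactly binary, exactly traceless, close to the physical spin, and supported within a distance polylogarithmic in $W$. The Frobenius norm of its commutator with the Hamiltonian is at most $\exp[-(\ln W)^{5-o(1)}]$ in two dimensions and $\exp[-(\ln W)^{13/3-o(1)}]$ in three. At infinite temperature, the spin keeps its memory for the reciprocal of these rates. The longest rigorous time scales in the literature for these dimensions have exponents $3/2$ and $4/3$. No assumption on level statistics is needed.

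*Introduction.*— An isolated interacting system normally forgets its initial state. Strong disorder can obstruct this by producing ℓ-bits, dressed spins that commute with the Hamiltonian [1]. In one dimension, ℓ-bits have been constructed under a hypothesis on level statistics, and unconditionally for special disorder distributions [2,3].

In higher dimensions, rare thermal regions are expected to destroy exact ℓ-bits through avalanches [4,5]. Experiments [6] and tensor-network calculations [7] nevertheless see very slow relaxation, and approximately conserved ℓ-bits have been proposed as the explanation [8]. Chertkov, Villalonga, and Clark [9] searched for these directly, by minimizing the commutator with the Hamiltonian and the deviation from a binary spectrum. They found accurate solutions in two and three dimensions. Their search used at most 2201 Pauli strings, which leaves open how accurate an ℓ-bit can be.

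Rigorous work has so far given modest time scales. Normal-form methods show that relaxation can be slower than any power of a small coupling [10]. For disordered chains, Ref. [11] constructs quantities that survive until $\exp[c(\ln W)^{2-\epsilon}]$. In $d$ dimensions, McDonough, Lemm, and Lucas [12] prove slow dynamics on the scale $\exp[c(\ln W)^{1+1/d}]$, the longest we know of for $d\ge2$. The constructions of Refs. [11,12] stop at an order where resonances can still be avoided.

In this work we continue the construction through the resonances. We show that they confine almost every spin configuration to a small set, and we use this to build ℓ-bits with lifetime $\exp[(\ln W)^{3+4/d-o(1)}]$ for $d=2,3$.

*Background.*— We consider spins $1/2$ on $\mathbb Z^d$ with

$$H=W\sum_i u_i\,\frac{I+\sigma^z_i}{2}+\sum_{\langle ij\rangle}T_{ij}.\tag{1}$$

The coupling $T_{ij}$ is Hermitian, translation invariant, and independent of $W$. The $u_i$ are independent and identically distributed, either uniform on $[-1,1]$ or centered Gaussian.

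Uniform $u_i$ with $T_{ij}=\mathbf S_i\cdot\mathbf S_j$ give the Heisenberg model, up to a constant. Gaussian $u_i$ with $T_{ij}=-(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)/2$ give the hard-core Bose-Hubbard model.

We write $\|O\|$ for the operator norm and $\|O\|_F^2=\operatorname{tr}(O^\dagger O)/\operatorname{tr}I$ for the Frobenius norm. Reference [9] rates a traceless Hermitian operator $\tau$ by

$$Z[\tau]=\|[H,\tau]\|_F^2+\|\tau^2-I\|_F^2 .\tag{2}$$

We will make the second term vanish and bound the first.

*Method.*— Put $\lambda=\ln W$. Beyond order about $\lambda$ in perturbation theory, resonances cannot be excluded by a condition on the fields alone. Nearby spins shift the energy of a transition, and some of their configurations tune it into resonance (compare Ref. [13]). Our construction therefore has four steps.

1. Remove nonresonant terms by Schrieffer-Wolff rotations [14], using smooth frequency filters [15] in successively narrower windows.
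2. Show that the remaining terms connect a typical configuration only to a small *block* of configurations.
3. Deduce from the smallness of the blocks that the rotations are local in Frobenius norm.
4. Time-average the rotated spin and round it to a binary operator.

Step 2 sets the exponent. The following count omits small powers of $\lambda$ and is meant only as a guide to the proof. Measure energies in units of $W$.

A resonance of order between $\lambda$ and some larger order $\rho$ has probability $e^{-\lambda^2}$. A box of side $\rho$ has only $2^{\rho^d}$ spin patterns. For typical fields, it therefore holds at most $\rho^d/\lambda^2$ independent resonances, whatever its spins do. We need this number to stay below $\lambda^2$, since otherwise the resonant spins explore enough patterns to create further resonances. This allows $\rho=\lambda^{4/d}$.

The next frequency window has width $e^{-\lambda\rho}$, so it can resolve blocks with up to $\lambda\rho$ independent resonances. Larger blocks have probability $e^{-\lambda^3\rho}=\exp(-\lambda^{3+4/d})$.

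Counting resonances by linear rank follows Nekhoroshev [16], and clusters of resonant configurations appear in Ref. [10]. Our probability bound is a many-parameter Wegner estimate [17], and the rounding uses an averaging device of Connes [18]. The new ingredients are the count above, a closure argument that controls resonances between blocks without level statistics, and the locality lemma used in step 3. Complete proofs are in the Supplemental Material.

*Results and discussion.*— Our main result is the following.

**Theorem.** *Let $d\in\{2,3\}$ and $0<\gamma<3+4/d$. There are $c,C,W_0>0$ such that the following holds for every $W\ge W_0$ and every site $i$. With probability at least $1-e^{-(\ln W)^c}$, there is a Hermitian operator $\tau_i^z$, supported within distance $(\ln W)^C$ of $i$, with*

$$(\tau_i^z)^2=I,\qquad \operatorname{tr}\tau_i^z=0,\qquad \|\tau_i^z-\sigma_i^z\|_F\le e^{-(\ln W)^c},$$

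$$\|[H,\tau_i^z]\|_F\le e^{-(\ln W)^\gamma}.\tag{3}$$

In particular, $Z[\tau_i^z]\le e^{-2(\ln W)^\gamma}$, and the overlap with $\sigma_i^z$ studied in Ref. [9] tends to one. The support is finite, so the theorem applies to any lattice containing it and its neighbors.

**Corollary.** *On the same event, uniformly in the size of such a lattice,*

$$\frac{\operatorname{tr}[\sigma_i^z(t)\sigma_i^z]}{\operatorname{tr}I}\ge1-\tfrac92e^{-2(\ln W)^c}\qquad\text{for }|t|\le e^{(\ln W)^\gamma-(\ln W)^c}.$$

*Proof.* The left side equals $1-\frac12\|\sigma_i^z(t)-\sigma_i^z\|_F^2$. Also,
$$\|\sigma_i^z(t)-\sigma_i^z\|_F\le2\|\tau_i^z-\sigma_i^z\|_F+|t|\,\|[H,\tau_i^z]\|_F .\qquad\square$$

Writing the guaranteed time scale as $\exp[(\ln W)^{\gamma}]$, the exponents compare as follows.

| | Ref. [12] | This work |
|---|---|---|
| $d=2$ | $3/2$ | any $\gamma<5$ |
| $d=3$ | $4/3$ | any $\gamma<13/3$ |

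Reference [12] bounds information spreading in operator norm, and so covers every initial state. We use the Frobenius norm of Eq. (2), which tolerates a tiny fraction of badly resonant configurations. Our proof relies on this freedom.

The theorem is asymptotic. Our $W_0$ is not explicit and lies far above the disorder strengths simulated in Ref. [9], so we say nothing about the transition regions reported there. The theorem also does not establish an MBL phase. It is compatible with avalanches, whose seeds are estimated to have density $\exp[-c(\ln W)^3]$ [5] and are typically very far from the support of $\tau_i^z$.

*Outlook.*— We have shown that the ℓ-bits sought in Ref. [9] exist in two and three dimensions, with an exactly binary spectrum and a quasipolynomially small commutator. We do not know whether the exponents $5$ and $13/3$ are optimal. It would also be useful to obtain a mutually commuting family of such operators, and to bound the number of Pauli strings needed to reach Eq. (3).

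## References

[1] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[2] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[3] D. S. Borgnia *et al.*, arXiv:2612.43760.

[4] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[5] S. Gopalakrishnan and D. A. Huse, Phys. Rev. B **99**, 134305 (2019).

[6] J.-Y. Choi *et al.*, Science **352**, 1547 (2016).

[7] T. B. Wahl, A. Pal, and S. H. Simon, Nat. Phys. **15**, 164 (2019).

[8] A. Chandran, A. Pal, C. R. Laumann, and A. Scardicchio, Phys. Rev. B **94**, 144203 (2016).

[9] E. Chertkov, B. Villalonga, and B. K. Clark, arXiv:2007.02959.

[10] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

[11] W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, arXiv:2308.08462.

[12] B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

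[13] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, Ann. Phys. (Berlin) **529**, 1600360 (2017).

[14] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) **326**, 2793 (2011).

[15] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[16] N. N. Nekhoroshev, Russ. Math. Surv. **32**(6), 1 (1977).

[17] F. Wegner, Z. Phys. B **44**, 9 (1981); V. Chulaevsky and Y. Suhov, Commun. Math. Phys. **283**, 479 (2008).

[18] A. Connes, Ann. Math. **104**, 73 (1976).

---

# Supplemental Material

## I. Scales and conventions

Put $\lambda=\ln W$, $\varepsilon=1/W$, and $p=3+4/d$. Fix $\eta\le1/100$ such that $1/\eta$ is an integer and $\gamma<p-11\eta$. Set $J=2/\eta-5$ and $\theta=1/[16(J+1)]$. Constants depend only on $\eta$, $d$, and the model, and $W$ is always taken large enough.

The perturbative orders and frequency windows are

$$n_0=1,\qquad n_1=\lceil\lambda^{1-2\eta}\rceil,\qquad n_j=\lceil\lambda^{4/d+(j-6)\eta}\rceil\quad(2\le j\le J),$$
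$$\delta_j=\varepsilon^{\theta n_{j-1}}\quad(1\le j\le J+1).$$

We also use

$$\rho=n_2,\quad m=\lceil\lambda^{2-3\eta}\rceil,\quad M=\lceil\lambda^{1-\eta}\rho\rceil,\quad a=4\rho M,\quad \zeta=e^{-\lambda^{p-10\eta}}.$$

Note that $\ln(1/\delta_{J+1})\asymp\lambda^{p-11\eta}$, so $\zeta$ is smaller than any fixed power of $\delta_{J+1}$.

Take $i=0$. Until Sec. VII we work on a torus $\Lambda$ of $N$ sites, with $\ln N\asymp\lambda^\eta$, which carries the fields of a cube centered at $0$. Any fixed power of $N$ is smaller than $1/\delta_1$. Lattice distances are taken in the maximum norm.

Write $\varepsilon H=H_0+\varepsilon T$ with $T=\sum T_{ij}$. Configurations are points of $\Omega=\{0,1\}^\Lambda\subset\mathbb R^\Lambda$, and $H_0|y\rangle=(u\cdot y)|y\rangle$.

A *kick* is a vector in $\{0,\pm1\}^\Lambda$ with at most $2\rho$ nonzero entries. There are at most $(2N+1)^{2\rho}=e^{O(m)}$ kicks.

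We need two events:

- $\mathcal G_0$ is the event that $|u_k|\le\lceil\lambda\rceil$ at every site $k$.
- $\mathcal G_1$ is the event that $|u\cdot v|>\delta_1$ for every nonzero $v\in\{0,\pm1\}^\Lambda$ with at most $2n_1$ nonzero entries.

By union bounds, $\mathbb P(\mathcal G_0^c)\le Ne^{-c\lambda^2}$ and $\mathbb P(\mathcal G_1^c)\le C(2N+1)^{2n_1}\delta_1\le\varepsilon^{\theta/2}$.

For $1\le j\le J$, a *$j$-cell* is a dyadic cube in $\mathbb R^\Lambda$ whose side lies in $(\delta_j/2N^2,\delta_j/N^2]$. These partitions are nested. Conditionally on a cell inside $\mathcal G_0$, the density of $u$ is at most twice the uniform density.

## II. The normal form

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. Given a Hermitian $D_{j-1}$, let $\mathcal L=[D_{j-1},\cdot\,]$ and define the filters

$$\mathcal R_j=\chi(\mathcal L/\delta_j)=\int f(t)\,e^{it\mathcal L}dt,\qquad \mathcal I_j=\frac{1-\mathcal R_j}{\mathcal L}=-i\int f(t)\int_0^te^{it'\mathcal L}dt'\,dt .\tag{S1}$$

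Here $\int|f(t)||t|^kdt\le C\delta_j^{-k}$ for $k\le2$. The filter $\mathcal R_j$ preserves Hermiticity, and $\mathcal I_j$ maps Hermitian operators to anti-Hermitian ones.

Start with $D_0=H_0$ and $V_0(z)=z\varepsilon T$. The variable $z$ counts the order. At stage $j$, begin with $Y(z)=\sum_sz^sY_s=V_{j-1}(z)$, which has only orders $s\ge n_{j-1}$. For $s=n_{j-1},\dots,n_j-1$ in turn, put $A_s=\mathcal I_jY_s$ and conjugate $D_{j-1}+Y$ by $e^{G}$, where $G=z^sA_s$. This replaces $Y$ by

$$e^{\operatorname{ad}G}Y+\sum_{k\ge1}\frac{(\operatorname{ad}G)^{k-1}}{k!}\,z^s(\mathcal R_j-1)Y_s .\tag{S2}$$

Thus $Y_s$ becomes $\mathcal R_jY_s$, and all other changes have order greater than $s$. At the end of the stage, add the filtered terms $\mathcal R_jY_s$ to $D_{j-1}$ to obtain $D_j$. Call the remaining series $V_j(z)$.

With $U$ the ordered product of the $e^{A_s}$,

$$U(\varepsilon H)U^\dagger=D_J+V_J(1).$$

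All these operators are defined for every $u\in\mathbb R^\Lambda$.

We will estimate them in two different norms. Call a norm $|\cdot|$ on coefficients *admissible* if it dominates the operator norm and

$$|T|\le CN,\qquad |[X,X']|\le2|X||X'|,\qquad |\mathcal R_jX|,\ |\mathcal I_jX|\le\delta_j^{-3}|X| .$$

The norm may depend on the order of the coefficient. It may also be weakened at each step, in which case the filtered operators are measured in the weaker norm.

**Lemma 1.** *In an admissible norm, $\|V_J(1)\|\le\varepsilon^{n_J/2}$, and at each stage*

$$\sum_{s=n_{j-1}}^{n_j-1}\varepsilon^{-s/2}\big(|A_s|+|\mathcal R_jY_s|\big)\le\delta_j^4 .\tag{S3}$$

*The estimate for stage $j$ uses admissibility only up to that stage.*

*Proof.* Let $|Y|_r=\sum_s r^s|Y_s|$ and $r_j=\varepsilon^{-1+8\theta(j+1)}$, so that $r_j\ge r_J=\varepsilon^{-1/2}$. We have $|V_0|_{r_0}\le1$.

Suppose $|V_{j-1}|_{r_{j-1}}\le1$, and write $\delta=\delta_j$. Since all orders are at least $n_{j-1}$, we get $|V_{j-1}|_{r_j}\le\delta^8$.

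We claim that the untreated part of $Y$ has $r_j$-norm at most $2\delta^8$ throughout the stage. While this holds, each $z^sA_s$ and $z^s\mathcal R_jY_s$ has norm at most $2\delta^5$, and $|Y|_{r_j}\le Cn_j\delta^5$. By (S2), one step then adds at most $Cn_j\delta^{10}$ to the untreated part. All the steps together add at most $Cn_j^2\delta^{10}\le\delta^8$.

This proves the claim, the bound (S3), and $|V_j|_{r_j}\le1$. The last bound at $j=J$ gives the estimate on $V_J(1)$. □

First take $|X|=\sup_u\|X(u)\|+\operatorname{Lip}X$, where the Lipschitz constant refers to Euclidean distance in $u$. Inductively, $\operatorname{Lip}D_{j-1}\le\sqrt N+1$. Duhamel's formula in (S1) then bounds both filters by $C\sqrt N\delta_j^{-2}$, so this norm is admissible. Hence

$$\operatorname{Lip}(D_j-H_0)\le\varepsilon^\theta,\qquad\|U-I\|\le\varepsilon^\theta .\tag{S4}$$

The first-stage filters do not enlarge supports. So for every $u$, a first-stage coefficient of order $s$ is a sum of terms of diameter at most $s$, each flipping at most $2s$ spins. In particular, $D_1$ is a sum of terms of diameter less than $n_1$. On $\mathcal G_1$, the operator $D_1$ is diagonal.

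## III. Resonant blocks

For $B,B'\subset\Omega$, let $\Delta_j(B,B';u)$ be the distance between the spectra of the compressions of $D_{j-1}(u)$ to $B$ and to $B'$. By (S4), it varies by at most $\delta_j$ over a $j$-cell. Let $u^{(j)}$ be the center of the $j$-cell containing $u$.

We define partitions of $\Omega$ into *$j$-blocks* $B_j(y)$. The $1$-blocks are single configurations. For $j\ge2$, a pair $(y,y')$ is a *$j$-edge* if

$$\Delta_j\big(B_{j-1}(y),B_{j-1}(y');u^{(j)}\big)\le2\delta_j$$

and the following reachability condition holds.

- For $j=2$, the vector $y'-y$ is a nonzero kick whose support has diameter at most $5\rho$.
- For $j\ge3$, some path in $\Omega$ joins $y$ to $y'$ using moves inside $(j-1)$-blocks and at most $k_j=2n_j/\rho$ kicks.

We call $y'-y$ the *vector* of the edge. The $j$-blocks are the connected components formed by edges of level at most $j$. They depend on $u$ only through its $j$-cell. A site is *active* in a block if its spin is not constant on that block.

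**Lemma 2.** *On $\mathcal G_1$, the operator $D_j$ is block diagonal with respect to the $j$-blocks.*

*Proof.* We argue by induction, the case $j=1$ being known. The filter $\mathcal R_j$ annihilates matrix elements between $(j-1)$-blocks whose spectra are more than $\delta_j$ apart. It therefore suffices to check reachability for the matrix elements of $Y_s$ with $s<n_j$.

At stage 2, $D_1$ is diagonal. A filter then flips no extra spins and increases diameters by at most $2n_1$. So terms of order $s$ flip at most $2s$ spins. Their diameter is at most $5s-4n_1$ before filtering and at most $5s-2n_1$ afterwards. This holds initially because $s\ge n_1$, and it is preserved because diameters and orders both add in the commutators of (S2). This settles $j=2$.

A coefficient of $V_2$ has order $s\ge\rho$ and flips at most $2s$ spins. Each of its transitions is therefore a sequence of at most $2s/\rho$ kicks. Later filters insert only moves inside blocks, and kick counts add under multiplication. This gives reachability for $j\ge3$. □

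## IV. Probability of simultaneous resonances

**Lemma 3.** *Let $j\ge2$, and fix sets $B_b\ni y_b$ and $B_b'\ni y_b'$ for $b=1,\dots,t$. Let $\mathcal Z\subset\mathbb R^\Lambda$ be a subspace containing all differences of points within each of these sets. Suppose the projections of $v_b=y_b'-y_b$ onto $\mathcal Z^\perp$ have Gram determinant at least $N^{-2t}$. Then, conditionally on any $(j-1)$-cell inside $\mathcal G_0$,*

$$\mathbb P\big(\Delta_j(B_b,B_b';u)\le3\delta_j\ \text{for all }b\big)\le\delta_j^{t/4}\prod_b|B_b||B_b'| .$$

*Proof.* Choose one ordered eigenvalue of each compression, and let $g_b(u)$ be the difference for the $b$th pair. It suffices to bound by $\delta_j^{t/4}$ the probability that $|g_b|\le3\delta_j$ for all $b$.

For $w\perp\mathcal Z$, the operator $H_0(u+w)-H_0(u)$ is a scalar on each of the sets. Weyl's inequality and (S4) therefore give

$$|g_b(u+w)-g_b(u)-v_b\cdot w|\le2\varepsilon^\theta|w| .\tag{S5}$$

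Consider the matrix whose rows are the projected $v_b$. Its singular values are at most $N$, and their product is at least $N^{-t}$. Hence the largest $r=\lceil t/2\rceil$ of them are at least $N^{-3}$. Let $\mathcal E\subset\mathcal Z^\perp$ be the span of the corresponding right singular vectors.

If $u$ and $u+w$ both satisfy the conditions and $w\in\mathcal E$, then (S5) gives

$$N^{-3}|w|\le\sqrt t\,(6\delta_j+2\varepsilon^\theta|w|),$$

so $|w|\le N^4\delta_j$. Each slice of the event parallel to $\mathcal E$ thus has volume at most $(N^4\delta_j)^r$.

Let $h$ be the side of the cell. Its projection onto $\mathcal E^\perp$ is a sum of $N$ segments of length at most $h$, so it has volume at most $\binom Nrh^{N-r}$. The probability is therefore at most $2(N^5\delta_j/h)^r$. This is at most $\delta_j^{t/4}$, because $N$ and $1/h$ are both $\delta_j^{-o(1)}$. □

Linearly independent integer vectors have Gram determinant at least one. So the hypothesis holds for single configurations whenever the $v_b$ are independent.

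## V. Size of the blocks

**Proposition 4.** *There is an event $\mathcal G_2$ with $\mathbb P(\mathcal G_0\setminus\mathcal G_2)\le e^{-\lambda}$ such that, for each $x\in\Omega$,*

$$\mathbb P\big(u\in\mathcal G_0\cap\mathcal G_2\ \text{and }B_J(x)\text{ has more than }a\text{ active sites}\big)\le\zeta^4 .$$

The proof occupies this section. Throughout, $\Sigma$ and $\Sigma'$ are sets of at most $m$ kicks.

### A. Closed subspaces

Call a subspace of $\mathbb R^\Lambda$ *closed* if it contains every vector of $\{0,\pm1\}^\Lambda$ at distance less than $1/N$ from it. Intersections of closed subspaces are closed. Let $\langle X\rangle$ be the smallest closed subspace containing $X$. We use four facts.

1. If $X\subset\{0,\pm1\}^\Lambda$ has rank $q$, then $\dim\langle X\rangle\le2q$. To see this, start from a basis and adjoin missing nearby vectors one at a time. After $g$ additions, the Gram determinant is at least $1$ and at most $N^{q-2g}$.
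2. Coordinate subspaces are closed, so taking $\langle\cdot\rangle$ introduces no new sites.
3. If $\pi$ is a coordinate projection, then $\pi\langle X\rangle\subset\langle\pi X\rangle$, because $\pi^{-1}\langle\pi X\rangle$ is closed.
4. An affine subspace of dimension $q$ contains at most $2^q$ points of $\Omega$, because some $q$ coordinates determine its points.

### B. Resonances at level two

Cut $\Lambda$ into boxes $P$ with sides between $\rho$ and $2\rho$. Assign each $2$-edge to the box containing the first site, in a fixed ordering, of the support of its vector. For a set $\mathcal W$ of $2$-edges, let $r_P$ be the rank of the vectors assigned to $P$.

Call $\mathcal W$ a *web over $(x,\Sigma)$* if all its endpoints lie in

$$x+\langle\Sigma,\ \text{vectors of }\mathcal W\rangle .$$

A web is *thin* if $\max_P r_P\le m$ and $\sum_P r_P\le M$. It is *nearly thin* if these bounds hold with $2m$ and $2M$. We will show that nearly thin webs are thin, except with very small probability.

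Let $\pi_P$ project onto the sites within $6\rho$ of $P$. Since $D_1$ has range less than $\rho$, the quantity $\Delta_2$ for an edge $(y,y')$ assigned to $P$ depends only on $u$, $y'-y$, and the pattern $\pi_Py$.

Suppose $\max r_P\le2m$. By fact 3, these patterns lie in

$$\pi_Px+\langle O(m)\text{ kicks}\rangle .\tag{S6}$$

The kicks here are the projections of $\Sigma$ and of bases for the boundedly many boxes near $P$. By facts 1 and 4, the space (S6) contains $e^{O(m)}$ patterns. We will use

$$\ln(1/\delta_2)\asymp\lambda^\eta m,\qquad\rho^d=O(m^2),\qquad m\le M .$$

**Local ranks.** Let $\mathcal G_2$ be the event that no web, over any $(x,\Sigma)$, has $m<\max r_P\le2m$. Such a web would contain $m$ independent edges in one box $P$.

There are $e^{O(\rho^d)}$ choices of $\pi_Px$. There are $e^{O(m^2)}$ choices of the kicks in (S6), of the $m$ vectors, and of their patterns. Lemma 3 gives

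$$\mathbb P(\mathcal G_0\setminus\mathcal G_2)\le Ne^{O(m^2)}\delta_2^{m/4}\le e^{-\lambda}.$$

This event does not depend on $x$, because we summed over all local patterns. This is where the dimension enters.

**Total rank.** Now fix $x$, and suppose a nearly thin web has $\sum r_P>M$. Choose a basis of edges in each box. There are $e^{O(mM)}$ choices of $\Sigma$ and of the at most $2M$ basis vectors. These determine every space (S6), leaving $e^{O(mM)}$ choices of patterns.

Color the boxes with boundedly many colors, so that edges in different boxes of one color have disjoint supports. Some color then supplies $cM$ independent vectors. By Lemma 3, the probability within $\mathcal G_0$ is at most

$$e^{O(mM)}\delta_2^{cM}\le e^{-c\lambda^{p-7\eta}}.\tag{S7}$$

**The maximal web.** Assume from now on that every nearly thin web over $(x,\Sigma)$ is thin, for all $\Sigma$. This assumption depends only on the $2$-cell.

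The union of two thin webs is a nearly thin web, and hence is thin. So there is a largest thin web $\mathcal W(\Sigma)$. Define

$$K(\Sigma)=\langle\Sigma,\ \text{vectors of }\mathcal W(\Sigma)\rangle,\qquad F(\Sigma)=\Omega\cap\big(x+K(\Sigma)\big).$$

These increase with $\Sigma$. By facts 1, 2, and 4, $F(\Sigma)$ has at most $2^{4M}$ points, and they differ from $x$ on a set of at most $a$ sites.

For $S\subset\Omega$, let $E_j(S)$ be the set of vectors of edges of level at most $j$ with both ends in $S$. The sets $F(\Sigma)$ have two further properties.

**(F1)** Every $2$-edge starting in $F(\Sigma)$ belongs to $\mathcal W(\Sigma)$, and so ends in $F(\Sigma)$. Indeed, adjoining it to $\mathcal W(\Sigma)$ gives a nearly thin web.

**(F2)** If $S\subset F(\Sigma')$ and $S\subset x+\langle K(\Sigma),E_2(S)\rangle$, then $S\subset F(\Sigma)$. Indeed, the $2$-edges in $S$ lie in $\mathcal W(\Sigma')$ by (F1). Adjoining them to $\mathcal W(\Sigma)$ therefore gives a nearly thin web over $(x,\Sigma)$.

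### C. Resonances at higher levels

For $3\le j\le J$, put $t_j=\lceil\lambda^{2-4\eta}\rho/n_j\rceil$. Then

$$t_jk_j=o(m),\qquad t_j\ln(1/\delta_j)\asymp\lambda^{p-9\eta},\qquad M=o\big(\ln(1/\delta_j)\big),\qquad m^2=o(\lambda^{p-9\eta}).$$

Consider the following property.

**(R$_j$)** For every $\Sigma$ and every union $S\subset F(\Sigma)$ of $(j-1)$-blocks, there are at most $t_j$ $j$-edges in $S$ whose vectors $v_b$ satisfy $E_j(S)\subset\langle E_{j-1}(S),v_1,v_2,\dots\rangle$.

If (R$_j$) fails, we can greedily pick $t_j$ edges $(y_b,y_b')$ in $S$ with

$$v_b\notin\langle E_{j-1}(S),v_1,\dots,v_{b-1}\rangle .$$

Let $\mathcal Z$ be spanned by the differences within the $(j-1)$-blocks of their endpoints. Then $\mathcal Z\subset\operatorname{span}E_{j-1}(S)$. By closedness, each $v_b$ is at distance at least $1/N$ from the span of $\mathcal Z$ and the earlier vectors. The Gram condition of Lemma 3 follows.

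Condition on the $(j-1)$-cell. This fixes $F$, the $(j-1)$-blocks, and whether a given list of pairs satisfies the Gram condition. Sum over $\Sigma$ and over such lists whose blocks lie in $F(\Sigma)$. These blocks have at most $2^{4M}$ points, so Lemma 3 bounds the probability of failure by

$$e^{O(m^2)}\,2^{16Mt_j}\,\delta_j^{t_j/4}\le e^{-c\lambda^{p-9\eta}}.\tag{S8}$$

The bounds (S7) and (S8) sum to less than $\zeta^4$. We assume every (R$_j$) from now on. The rest of the argument is deterministic.

### D. Confinement

Say that $S$ has *complexity at most $q$* if $S\subset F(\Sigma')$ for some $\Sigma'$ with $|\Sigma'|\le q$. Let $\mathcal C_j(\Sigma)$ be the set of configurations reachable in $\Omega$ from $F(\Sigma)$ by edges of level at most $j$ and steps in $\pm\Sigma$. Put

$$q_j=m/4^j,\qquad \kappa_j=\sum_{l=3}^jt_lk_l=o(m).$$

We prove the following two statements by induction on $j\ge2$. In each, $\Gamma$ is some set of at most $\kappa_j$ kicks.

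**(A$_j$)** Let $S$ be a union of $(j-1)$-blocks of complexity at most $q_j$. If $|\Sigma|\le q_j$ and $S\subset x+\langle K(\Sigma),E_j(S)\rangle$, then $S\subset F(\Sigma\cup\Gamma)$.

**(B$_j$)** If $|\Sigma|\le q_j/2$, then $\mathcal C_j(\Sigma)\subset F(\Sigma\cup\Gamma)$.

For $j=2$, these follow from (F2) and (F1), with $\Gamma$ empty.

*Proof of (A$_j$).* Let $S\subset F(\Sigma')$ with $|\Sigma'|\le q_j$. Choose edges as in (R$_j$), and a path for each. Let $\Gamma_0$ be the set of at most $t_jk_j$ kicks on these paths. Let $S^+$ be the union of $S$ and all $(j-1)$-blocks that the paths visit.

Then $S^+\subset\mathcal C_{j-1}(\Sigma'\cup\Gamma_0)$. By (B$_{j-1}$), it has complexity at most $q_j+\kappa_j\le q_{j-1}$.

The span of $\Gamma_0$ and $E_{j-1}(S^+)$ contains each chosen edge vector. It also contains the displacement of each point of $S^+$ from some point of $S$. Therefore

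$$S^+\subset x+\langle K(\Sigma\cup\Gamma_0),E_{j-1}(S^+)\rangle .$$

Now (A$_{j-1}$) applies to $S^+$ and adds at most $\kappa_{j-1}$ further kicks. □

*Proof of (B$_j$).* Start from $S_0=\mathcal C_{j-1}(\Sigma)$, which satisfies the required inclusion by (B$_{j-1}$). Obtain $S_{l+1}$ from $S_l$ by adjoining one $(j-1)$-block, reached by a $j$-edge or by a step in $\pm\Sigma$. This exhausts $\mathcal C_j(\Sigma)$ in finitely many steps, and by construction

$$S_l\subset x+\langle K(\Sigma),E_j(S_l)\rangle\quad\text{for all }l .$$

Suppose $S_l\subset F(\Sigma\cup\Gamma)$ with $|\Gamma|\le\kappa_j$. Let $\Gamma'$ be the at most $k_j$ kicks on the path of the new edge, or the empty set for a step in $\pm\Sigma$. Then $S_{l+1}\subset\mathcal C_{j-1}(\Sigma\cup\Gamma\cup\Gamma')$.

By (B$_{j-1}$), the set $S_{l+1}$ has complexity at most $q_j/2+3\kappa_j\le q_j$. Statement (A$_j$) then places it in $F(\Sigma\cup\Gamma'')$, again with $|\Gamma''|\le\kappa_j$. □

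Finally, $B_J(x)\subset\mathcal C_J(\emptyset)\subset F(\Gamma)$, so this block has at most $a$ active sites. This proves Proposition 4.

## VI. Locality of the normal form

Call a block *large* if it has more than $a$ active sites. Let $\mathcal P_X$ be the normalized partial trace onto the sites in $X$. It gives the best Frobenius approximation supported in $X$, and it does not increase the operator norm.

**Lemma 5.** *Let $D$ be Hermitian and block diagonal for a partition whose large blocks cover at most a fraction $\zeta^2$ of $\Omega$. Suppose $\|D-D'\|_F\le\zeta$, where $D'$ is a sum of Hermitian terms of diameter at most $R$. Let $O$ be supported in $X$, and let $X^+$ be the $(4a+1)(R+1)$-neighborhood of $X$. Then $O(t)=e^{itD}Oe^{-itD}$ satisfies*

$$\|O(t)-\mathcal P_{X^+}O(t)\|_F\le C\sqrt a\,(1+|t|)\,\zeta\,\|O\| .$$

*Proof.* Divide $X^+\setminus X$, by distance from $X$, into $4a+1$ shells of thickness $R+1$. Let $\Phi_b$ delete all matrix elements that flip a spin in shell $b$. Let $O_b(t)$ be the evolution of $O$ under $\Phi_bD'$.

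No term of $D'$ crosses the shell. Hence $\Phi_bD'$ is the sum of an inner and an outer part, which overlap only in the shell and are diagonal there. The two parts commute, so $O_b(t)$ is supported in $X^+$.

Let $\Pi_b$ project onto the blocks with no active site in shell $b$. Then $e^{itD}\Pi_b=e^{it\Phi_bD}\Pi_b$. Since $\Phi_b$ contracts the Frobenius norm, Duhamel's formula gives

$$\|\Pi_b\big(O(t)-O_b(t)\big)\Pi_b\|_F\le2|t|\zeta\|O\| .\tag{S9}$$

Define $\tilde O$ entry by entry in the configuration basis as the median of the $4a+1$ matrices $O_b(t)$, treating real and imaginary parts separately. Like each of them, $\tilde O$ acts as the identity outside $X^+$.

If neither $y$ nor $y'$ lies in a large block, then at least $2a+1$ shells are inactive for both. The median of the $(y,y')$ entries lies between two values from these shells. By (S9), all such entries together contribute at most $Cat^2\zeta^2\|O\|^2$ to $\|O(t)-\tilde O\|_F^2$.

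In the remaining rows and columns, each of $O(t)$ and $O_b(t)$ has squared Frobenius norm at most $2\zeta^2\|O\|^2$. These entries contribute at most $Ca\zeta^2\|O\|^2$. □

**Lemma 6.** *Suppose $u\in\mathcal G_1$ and the large $J$-blocks cover at most a fraction $\zeta^2$ of $\Omega$. Then every $D_j$ satisfies the hypotheses of Lemma 5 with $R\le\lambda^C$. Moreover, there are anti-Hermitian operators $A_s'$, each a sum of terms of diameter at most $s\lambda^C$, with*

$$\sum_s\varepsilon^{-s/2}\|A_s'\|\le1,\qquad\sum_s\|A_s-A_s'\|_F\le\zeta .$$

*Proof.* For a coefficient $Y$ of order $s$, define

$$|Y|_{(R)}=\inf\sum_\alpha\Big(\|Y_\alpha\|+\|Y_\alpha'\|+\zeta^{-1}\|Y_\alpha-Y_\alpha'\|_F\Big).$$

The infimum runs over decompositions $Y=\sum_\alpha Y_\alpha$ and approximants $Y_\alpha'$ with support of diameter at most $sR$. This norm decreases with $R$, and $|T|_{(1)}\le CN$.

It satisfies the commutator bound of Sec. II. To check this, approximate a commutator by the commutator of the approximants, which vanishes unless their supports meet.

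Suppose $D_{j-1}$ satisfies the hypotheses of Lemma 5 with range $R_{j-1}$, as $D_0$ does with $R_0=1$. Insert that lemma into (S1), and approximate each filtered $Y_\alpha$ by the partial trace of the filtered $Y_\alpha'$. Both filters then have norm at most $C\sqrt a\,\delta_j^{-2}\le\delta_j^{-3}$, provided $R$ is increased by $CaR_{j-1}$. So the norm is admissible at stage $j$, which has fewer than $n_j$ steps.

By (S3), the operator $D_j$ is within Frobenius distance $\zeta$ of a sum of terms of diameter $R_j\le Can_j^2R_{j-1}$. We may replace these terms by their Hermitian parts. The block hypothesis holds by Lemma 2, because every $j$-block lies in a $J$-block. This completes the induction.

Since $J$ is fixed, all ranges are at most $\lambda^C$. The bounds on $A_s'$ follow from (S3) on taking anti-Hermitian parts. □

## VII. Construction of the ℓ-bit

### A. The good event

Let $\varphi_k$ be the fraction of configurations whose $J$-block has site $k$ active. The blocks are covariant under translations of the torus. Proposition 4 therefore gives

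$$\mathbb E\varphi_0=\frac1N\sum_k\mathbb E\varphi_k\le\frac aN+\zeta^4+\mathbb P\big((\mathcal G_0\cap\mathcal G_2)^c\big)\le\frac{2a}N .$$

By Markov's inequality and Proposition 4, the following hold together with probability at least $1-N^{-1/3}$:

- $u\in\mathcal G_0\cap\mathcal G_1\cap\mathcal G_2$;
- the large $J$-blocks cover at most a fraction $\zeta^2$ of $\Omega$;
- $\varphi_0\le N^{-1/2}$.

Fix such a $u$, and write $\delta=\delta_{J+1}$.

### B. An almost conserved local operator

Put $Q=\mathcal R_{J+1}\sigma_0^z$, where the filter is built from $D_J$. Then $\|Q\|\le C$ and $\|[D_J,Q]\|_F\le\delta$. The filter leaves $\sigma_0^z$ unchanged on every block where the origin is inactive, so $\|Q-\sigma_0^z\|_F^2\le\varphi_0$.

By Lemmas 5 and 6, $Q$ is within Frobenius distance $C\sqrt a\,\zeta/\delta$ of an operator $Q'$, with $\|Q'\|\le C$, supported in a ball of radius $\lambda^C$.

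Replace each $A_s$ in $U$ by $z^sA_s'$, and call the result $U'(z)$. Then $\|U-U'(1)\|_F\le\zeta$. Expand $U'(z)^{-1}Q'U'(z)$ in nested commutators. Terms of order below $n_J$ are supported in a ball $X$ of radius $\lambda^C$, after enlarging $C$. By Lemma 6, the remaining terms have total norm at most $C\varepsilon^{n_J/2}$ at $z=1$.

Hence the Hermitian operator $\hat Q=\mathcal P_X(U^\dagger QU)$ is within Frobenius distance $\delta$ of $U^\dagger QU$. Using Lemma 1, (S4), and $\|H\|\le CW\lambda N$, we obtain

$$\|[H,\hat Q]\|_F\le CW\lambda N\delta,\qquad\|\hat Q-\sigma_0^z\|_F\le2N^{-1/4}.\tag{S10}$$

The ball $X$ is much smaller than the torus. The commutator is therefore the same for the Hamiltonian on $\mathbb Z^d$.

### C. Making it binary

Let $H_X$ be the sum of the terms of $H$ that meet $X$, and let $\mu_k$ be the eigenvalues of $\hat Q$. For $|s|\le1/2$, put $\tau^{(s)}=\operatorname{sgn}(\hat Q-s)$, with $\operatorname{sgn}0=1$. In an eigenbasis of $\hat Q$, the Cauchy-Schwarz inequality gives

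$$\int_{-1/2}^{1/2}\|[H,\tau^{(s)}]\|_F^2\,ds\le\frac4{\operatorname{tr}I}\sum_{k,l}|(H_X)_{kl}|^2|\mu_k-\mu_l|\le4\|H_X\|_F\|[H,\hat Q]\|_F .$$

For real $\mu$ and $|s|\le1/2$, we have $|\operatorname{sgn}(\mu-s)-\mu|\le3|\operatorname{sgn}\mu-\mu|$. Also, $\operatorname{sgn}\hat Q$ is a closest Hermitian unitary to $\hat Q$ in Frobenius norm.

By (S10), some threshold $s$ therefore gives an operator $\tau_0$ supported in $X$ with

$$\tau_0^2=I,\qquad\|[H,\tau_0]\|_F\le CW\lambda N\delta^{1/2},\qquad\|\tau_0-\sigma_0^z\|_F\le8N^{-1/4}.\tag{S11}$$

### D. Making it traceless

Repeat the construction at $\nu=\lceil\lambda^p\rceil$ further sites, each with its own torus, to get $\tau_1,\dots,\tau_\nu$. Place these sites within distance $\lambda^C$ of the origin, far enough apart that no term of $H$ meets two of the supports. All the constructions succeed with probability at least $1-(\nu+1)N^{-1/3}$.

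By (S11), each $\tau_b$ has normalized trace at most $8N^{-1/4}$ in absolute value. So every joint eigenspace of $\tau_0,\dots,\tau_\nu$ has relative dimension at most $(2/3)^\nu$.

Suppose $\operatorname{tr}\tau_0\ge0$; the other case is symmetric. Reverse the sign of $\tau_0$ on joint eigenspaces inside $\{\tau_0=1\}$, one at a time, for as long as the trace stays nonnegative. The result $g$ is a $\pm1$-valued function of the $\tau_b$.

For each $b$, we can write $g=g'+\tau_bg''$, where $g'$ and $g''$ depend only on the other operators and $\|g''\|\le1$. Thus

$$\|[H,g]\|_F\le\sum_b\|[H,\tau_b]\|_F .$$

The Hilbert space of the union of the supports has even dimension. We can therefore make the trace exactly zero by reversing the sign on one more subspace of $\{g=1\}$, of relative dimension at most $(2/3)^\nu$. Call the result $\tau_0^z$. This last change increases the commutator norm by at most $W\lambda^C(2/3)^{\nu/2}$.

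The operator $\tau_0^z$ is Hermitian, binary, traceless, and supported within distance $\lambda^C$ of the origin. It satisfies

$$\|\tau_0^z-\tau_0\|_F^2=\frac{2|\operatorname{tr}\tau_0|}{\operatorname{tr}I}\le16N^{-1/4},\qquad\|[H,\tau_0^z]\|_F\le e^{-c\lambda^{p-11\eta}}.$$

Since $\ln N\asymp\lambda^\eta$ and $\gamma<p-11\eta$, this proves the Theorem, with $c=\eta/2$ in its statement. □
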